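\documentclass[12pt,leqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\e{\epsilon}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title[Lines of zeros]{Line formation for the zeros of random polynomials under heat flow and repeated differentiation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We take a polynomial of degree $n$ whose roots are sampled independently from a planar density, and evolve it by the heat flow or by repeated differentiation. In simulations the zeros gather on short lines, and Jalowy has asked for a rigorous account of this. We prove that lines form at regular points where the macroscopic transport map has a large distortion $J$. There, as $n\to\infty$, all but a proportion $J^{-c}$ of the zeros belong to nearly straight filaments of at least $J^{2-\delta}$ zeros, which are locally close to arithmetic progressions. For roots uniform in a disc, this covers almost all zeros near the final time of either evolution. For radial densities, it covers the zeros near the origin at each fixed time of differentiation. The proof combines steepest descent with a study of the concave majorant of the random potential of the roots. The chords of this majorant give the positions and spacings of the filaments.
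\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two evolutions and one phenomenon}

Let $\mu$ be a probability measure on $\C$, let $X_1,X_2,\ldots$ be independent with law $\mu$, and set $P_n(z):=\prod_{j=1}^n(z-X_j)$. We are interested in the zeros of either of the polynomials
\begin{align}
\tag{H} Q_n&:=\exp\Big(-\frac t{2n}\frac{d^2}{dz^2}\Big)P_n, && t>0,\\
\tag{D} Q_n&:=\frac{d^{k_n}}{dz^{k_n}}P_n,\quad k_n:=\lfloor tn\rfloor, && 0<t<1.
\end{align}
Their macroscopic behaviour is governed by the \emph{transport map}
\begin{equation}\label{eqT}
T(w):=w+t\,m(w)\ \text{ for (H)},\qquad T(w):=w-\frac t{m(w)}\ \text{ for (D)},
\end{equation}
where $m(w):=\int(w-x)^{-1}\mu[dx]$. For example, when $\mu$ is uniform on the unit disc and $t<1$, the zeros of (H) fill the ellipse with semi-axes $1\pm t$ uniformly.

At the scale of individual zeros, the picture is far from uniform. Simulations, \cite{HK,HHJK1,Ja}, show strings of closely spaced zeros separated by empty regions. Open Problem 1.12 of Jalowy, \cite{Ja}, asks for a rigorous explanation and a microscopic description of this \emph{line formation}, for independent roots and for both evolutions.

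We show that the phenomenon is controlled by one number, the distortion $J$ of $T$. This is the ratio of the largest to the smallest stretching factor, minus one. The main result is theorem \ref{thmMain}. Roughly, it says that where $J$ is large, almost all zeros lie on filaments which point in the direction of greatest stretching. In units of order $n^{-1/2}$, a filament has length at least $J^{1-o(1)}$, and its zeros are locally equally spaced with step $J^{-1+o(1)}$. If the same zeros were spread evenly in the plane, their spacing would be of order $J^{-1/2}$.

The proof also identifies the filaments. Restrict the logarithmic potential of the initial roots to a line in the direction which $T$ stretches least, add a quadratic term, and take the least concave majorant. A typical chord of this majorant produces one filament. The slope of the chord gives its position, and a chord of length $L$ gives the step $2\pi/L$ (see lemma \ref{lemFil}).

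\subsection{Motivations and earlier work}

The macroscopic laws were conjectured by O'Rourke and Steinerberger, \cite{OS}, and Hoskins and Kabluchko, \cite{HK}, for (D), and by Hall and Ho, \cite{HH}, for (H). For independent roots they were proved by Jalowy, \cite{Ja}, and for (D) independently by O'Rourke, \cite{OR}. See \cite{HHJK1,As,Univ} for other initial polynomials. These results concern weak limits, which do not detect the lines.

Equal spacing is well known for real zeros under differentiation: see Farmer and Rhoades, \cite{FR}, and Pemantle and Subramanian, \cite{PS}, who start from a Poisson process on $\R$. For high powers of a fixed polynomial, saddle point analysis shows that the evolved zeros approach curves, \cite{BHS,HJK}, and \cite[Remark 2.11]{HJK} gives a heuristic for the alignment of two close zeros. In these works the limiting measure is itself one-dimensional. We know of no earlier proof that lines occur inside a two-dimensional limit. Note that distortion alone does not create them, since the heat flow maps the zeros of the Gaussian entire function to a dilated copy of the same process, \cite{HHJK2}.

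Several of our ingredients have precedents. Chords of a concave majorant are the shocks of the inviscid Burgers equation, studied for random data in \cite{SAF,Si}. Lemma \ref{lemTie} is a monotonicity argument in the spirit of Erd\H os, \cite{Er}. Anti-concentration of multi-affine polynomials was applied to derivatives of random polynomials by Michelen and Vu, \cite{MV}. The logarithmic derivative of the random product in section \ref{secLocal} is a random Weierstrass zeta function, of the kind studied in \cite{SWY}.

\subsection{Scope, structure and assumptions}

Throughout, $\mu$ has compact support and a bounded density $\rho$, and $t$ is fixed as $n\to\infty$. Our estimates are informative when $J$ is large. We do not claim a sharp onset of line formation at some finite $J$, and we have not optimised any exponent.

Section \ref{secPre} defines regular points and filaments, and states the main result. Section \ref{secLocal} reduces both evolutions to one random entire function, built from a Poisson process and depending only on $J$. Section \ref{secMax} examines the maxima of its phase, and section \ref{secSD} converts these into zeros. Section \ref{secApp} treats the uniform and radial cases. We write $B(u,r)$ for an open disc, $d^2u$ for area, and $\partial,\bar\partial$ for the Wirtinger derivatives.

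\section{Mathematical preliminaries}\label{secPre}

\subsection{The contour integral and the transport map}

Define $\phi(v)=\phi_n(v):=v^2/(2t)$ for (H). For (D), define $\phi(v):=-t\log v$ and $\phi_n(v):=-\frac{k_n+1}n\log v$. Gaussian integration and Cauchy's formula, respectively, give
\begin{equation}\label{eqInt}
Q_n(z)=c_n\int_\Gamma P_n(w)\,e^{n\phi_n(w-z)}\,dw,\qquad c_n\ne0.
\end{equation}
Here $\Gamma$ is any contour which is \emph{admissible} for $z$. For (H), this means a simple piecewise smooth path from $-i\infty$ to $i\infty$ which is vertical outside a compact set. For (D), it means a piecewise smooth Jordan curve around $z$.

Let $U(w):=\int\log|w-x|\,\mu[dx]$. Then $U$ is $C^1$, and $m=2\partial U$ is bounded. Wherever $\rho$ is locally H\"older continuous, $U$ is $C^2$ and $\bar\partial m=\pi\rho$. Equation (\ref{eqT}) is equivalent to the saddle point equation
\begin{equation}\label{eqSaddle}
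m(w)+\phi'(w-T(w))=0.
\end{equation}

\begin{definition}\label{defReg}
A point $w_0$ is \emph{regular} if the following hold:
\begin{enumerate}
\item $\rho$ is positive and H\"older continuous near $w_0$, $T(w_0)$ is finite, and $|\partial T(w_0)|>|\bar\partial T(w_0)|$.
\item There is a contour $\Gamma$, admissible for $T(w_0)$, on which
$\Phi(w):=U(w)+\re\phi(w-T(w_0))$
attains its maximum only at $w_0$. Moreover, $\Gamma$ is smooth at $w_0$ and tangent there to the direction which $T$ stretches least.
\end{enumerate}
The \emph{distortion} at $w_0$, and its reciprocal, are
\begin{equation*}
J=J(w_0):=\frac{2|\bar\partial T(w_0)|}{|\partial T(w_0)|-|\bar\partial T(w_0)|},\qquad \e:=\frac1J.
\end{equation*}
\end{definition}

Let $v_0:=w_0-T(w_0)$. Differentiating equation (\ref{eqSaddle}) at $w_0$ gives $\phi''(v_0)\partial T=\partial m+\phi''(v_0)$ and $\phi''(v_0)\bar\partial T=\pi\rho$. Thus $|\partial m+\phi''(v_0)|=(1+2\e)\pi\rho$, and there are $\alpha=\alpha(w_0)$ and $\beta=\beta(w_0)$, unique up to a common sign, with
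\begin{equation}\label{eqab}
\alpha^2\big(\partial m(w_0)+\phi''(v_0)\big)=-(1+2\e),\quad \pi\rho(w_0)|\alpha|^2=1,\quad \alpha\beta\phi''(v_0)=-1.
\end{equation}
The differential of $T$ then maps $\alpha(x+iy)$ to $\beta(2\e x+2(1+\e)iy)$. So $\alpha$ is the least stretched direction, and $i\beta$ is the image of the most stretched one.

\subsection{Regular points when $\mu$ is radial}

\begin{lem}\label{lemRad}
We have:
\begin{enumerate}
\item For (H), with $\mu$ uniform on the unit disc and $0<t<1$, every point of the open disc is regular. Moreover $J=2t/(1-t)$ and $\beta=it$.
\item For (D), let $\mu$ be rotation invariant and $\Theta(r):=\mu[B(0,r)]$. Suppose that $\Theta(|w_0|)>t$, and that $\rho$ is positive and H\"older continuous near $w_0$. Then $w_0$ is regular, $i\beta$ is parallel to $w_0$, and, with $r=|w_0|$,
\begin{equation*}
J=\frac{t\,r\,\Theta'(r)}{\Theta(r)(\Theta(r)-t)}=\frac{t\,r^2\,\Theta'(r)}{\Theta(r)^2\,|T(w_0)|}.
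\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
Consider (1). In the disc, $T(w)=w+t\bar w$, which gives $J$, $\alpha=i$ and $\beta=it$. Take for $\Gamma$ the vertical line through $w_0$. The second derivative of $U$ along $\Gamma$ is at most $1$, and that of $\re\phi$ is $-1/t$. So $\Phi$ is strictly concave on $\Gamma$, and $w_0$ is its critical point by equation (\ref{eqSaddle}).

Consider (2). Here $T(w)=w(1-t/\Theta(|w|))$. The tangential stretching factor is $1-t/\Theta>0$, and the radial one exceeds it by $tr\Theta'/\Theta^2$. This gives $J$ and the directions. Take for $\Gamma$ the circle $|w|=r$. On it $U$ is constant, and $w_0$ is the unique point nearest to $T(w_0)$.
\end{proof}

\subsection{Statement of the main result}

Fix $\delta\in(0,1]$ for the rest of the paper, and set $\gamma:=\delta/400$.

\begin{definition}\label{defFil}
A finite set $\cF$ of zeros of an entire function $g$ is a \emph{$J$-filament} with step $\omega$ if the following hold:
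\begin{enumerate}
\item $|\cF|\ge J^{2-\delta}$ and $J^{-1-\delta}\le\omega\le J^{-1+\delta}$.
\item There is an interval $I$ with $J^{1-\delta}\le|I|\le(1+J^{-\gamma})\,\omega|\cF|$, and a function $\lambda:I\to\R$ with Lipschitz constant at most $J^{-1+\delta}$, such that each point of $\cF$ is at distance less than $J^{-1+\delta}$ from the curve $\{\lambda(s)+is:s\in I\}$.
\item Let $k:=\lfloor J^\gamma\rfloor$. For each $\zeta\in\cF$, $g$ has exactly $2k+1$ zeros, counting multiplicities, in the closed disc of radius $(k+\frac12)\omega$ about $\zeta$. They are simple, and one lies in each $B(\zeta+ij\omega,J^{-\gamma}\omega)$, $|j|\le k$.
\end{enumerate}
\end{definition}

In words, $\cF$ nearly fills a long and almost vertical curve, and around each of its points the whole zero set looks like a one-dimensional lattice. By Hurwitz's theorem, a filament persists under sufficiently small locally uniform perturbations of $g$.

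\begin{definition}
A zero $z$ of $Q_n$ is \emph{aligned} if there is a regular point $w$, with $|T(w)-z|<n^{-1/3}$, such that $0$ belongs to a $J(w)$-filament of $\zeta\mapsto Q_n(z+\beta(w)\zeta/\sqrt n)$.
\end{definition}

\begin{thm}\label{thmMain}
There is a $J_0$, depending only on $\delta$, for which the following holds for both (H) and (D). Let $A$ be a compact set of regular points on which $J\ge J_0$, and let $O$ be an open set containing $T(A)$. Then
\begin{equation*}
\liminf_{n\to\infty}\frac1n\,\E\,\#\{\text{aligned zeros of }Q_n\text{ in }O\}\ \ge\ \int_A\big(1-J(w)^{-\gamma}\big)\,\mu[dw].
\end{equation*}
\end{thm}

Since $n\mu[A]$ is the mean number of roots in $A$, the aligned zeros account for nearly all of the mass transported from $A$.

\section{The local asymptotic behaviour}\label{secLocal}

In this section $J>0$ is arbitrary.

\subsection{The random potential}

Let $\ell(u)$ be the average of $\log|\cdot|$ over $B(u,1)$. Thus $\ell(u)=\log|u|$ for $|u|\ge1$, and $\ell(u)=\frac12(|u|^2-1)\ge\log|u|$ otherwise. Let $q(u):=2\partial\ell(u)=\bar u/\max(1,|u|^2)$, and define
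\begin{align*}
\mathsf k(u,Y)&:=\ell(u-Y)-\ell(Y)+\re(u\,q(Y)),\\
\mathsf e(u,Y)&:=\begin{cases}(1-u/Y)e^{u/Y},&|Y|>1,\\ (Y-u)e^{u\bar Y-\ell(Y)},&|Y|\le1.\end{cases}
\end{align*}
Then $\log|\mathsf e|\le\mathsf k$, with equality when $|u-Y|\ge1$. Also define
\begin{equation}\label{eqPsi}
\Psi_R(u):=\frac1\pi\int_{|Y|<R}\ell(u-Y)\,d^2Y .
\end{equation}
This is radial and non-decreasing in $|u|$, and it equals $\Psi_R(0)+\frac12|u|^2$ for $|u|\le R-1$. Finally, for $\theta>0$, let $\|V\|_\theta:=\sup_u|\nabla V(u)|/(1+|u|)^\theta$.

\begin{lem}\label{lemMom}
Let $\nu$ be a compactly supported measure with density at most $\nu_0$. Let $\Xi$ be a Poisson process of intensity $\nu$, or a sample of $n$ independent points of law $\nu/n$. Define $V_\Xi(u):=\sum_{Y\in\Xi}\mathsf k(u,Y)-\int\mathsf k(u,Y)\nu[dY]$. Then $\E\|V_\Xi\|_\theta^p\le C(\theta,p,\nu_0)$ for all $\theta>0$ and $p\ge1$.
\end{lem}

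\begin{proof}
We may assume $p>2$ and $\theta p>2$. In both cases Rosenthal's inequality states that
\begin{equation}\label{eqRos}
\E\Big|\sum_{Y\in\Xi}f(Y)-\int f\,d\nu\Big|^p\le C_p\Big(\int|f|^2d\nu\Big)^{p/2}+C_p\int|f|^pd\nu.
\end{equation}
Note that $|\nabla_u\mathsf k|=|q(u-Y)+q(Y)|$. This is at most $\min(1,|u-Y|^{-1})+\min(1,|Y|^{-1})$, and at most $2|u||Y|^{-2}$ when $|Y|\ge2|u|+2$. Also $|D^2_u\mathsf k|\le C\min(1,|u-Y|^{-2})$ almost everywhere. Therefore
\begin{equation*}
\E|\nabla V_\Xi(u)|^p+\E|D^2V_\Xi(u)|^p\le C\log^{p/2}(2+|u|).
\end{equation*}
By Morrey's inequality, the same bound holds for the expected supremum of $|\nabla V_\Xi|^p$ over the unit square centred at $u$. Divide by $(1+|u|)^{\theta p}$ and sum over $u\in\Z^2$.
\end{proof}

For $|Y|>R\ge2|u|+2$, the function $\log\mathsf e(u,Y)$ is holomorphic in $u$ and is $O(|u|^2|Y|^{-2})$. So, for $\Xi$ as above,
\begin{equation}\label{eqTail}
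\operatorname{Var}\sum_{Y\in\Xi,\ |Y|>R}\log\mathsf e(u,Y)\le C|u|^4R^{-2}.
\end{equation}
By Cauchy's formula, the centred sum is then $O(R^{-1})$ in $L^2$, for the supremum norm on any fixed compact set.

From now on, $\Pi$ is a Poisson process on $\C$ of intensity $d^2Y/\pi$. The function $\log\mathsf e(u,\cdot)$ has mean zero on large circles about the origin. Hence, almost surely, the following limits exist locally uniformly:
\begin{equation*}
F(u):=\lim_{j\to\infty}\prod_{Y\in\Pi,\,|Y|<2^j}\mathsf e(u,Y),\qquad
V(u):=\lim_{j\to\infty}\sum_{Y\in\Pi,\,|Y|<2^j}\mathsf k(u,Y)-\tfrac12|u|^2.
\end{equation*}
The function $V$ is $C^1$, and $\|V\|_\theta$ has all moments by lemma \ref{lemMom} and Fatou's lemma. Define
\begin{equation}\label{eqg}
f(u):=F(u)e^{-(1+2\e)u^2/2},\qquad g(\zeta):=\int_\R f(u)e^{\zeta u}\,du,
\end{equation}
and, for real $x$ and $y$,
\begin{equation*}
H_y(x):=V(x+iy)-\e x^2,\qquad b(y):=2(1+\e)y.
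\end{equation*}
Since $\log|F|\le\frac12|u|^2+V$, we have $\log|f(x+iy)|\le H_y(x)+(1+\e)y^2$. So $g$ is entire, and $\R$ may be replaced by any line $\R+iy$ in equation (\ref{eqg}). Moreover, for real $a$ and $u=x+iy$,
\begin{equation}\label{eqUp}
\log\big|f(u)e^{(a+ib(y))u}\big|\le H_y(x)+ax-(1+\e)y^2.
\end{equation}

\subsection{The limit of the contour integral}

\begin{lem}\label{lemLim}
Let $w_0$ be regular. There are random $v_n$ and $C_n\ne0$ such that $n^{1/3}(v_n-v_0)\to0$ in probability, and
\begin{equation*}
G_n(\zeta):=C_n\,e^{\sqrt n\beta\phi_n'(v_n)\zeta}\,Q_n\Big(w_0-v_n+\frac{\beta\zeta}{\sqrt n}\Big)\ \longrightarrow\ e^{\phi''(v_0)\beta^2\zeta^2/2}\,g(\zeta)
\end{equation*}
in law, for the topology of locally uniform convergence.
\end{lem}

\begin{proof}
Write $w=w_0+\alpha u/\sqrt n$ and $X_j=w_0+\alpha Y_j/\sqrt n$. By equation (\ref{eqab}), the intensity of $\Xi:=\{Y_1,\ldots,Y_n\}$ is uniformly bounded and tends to $1/\pi$ locally uniformly. Let $U_n$ and $m_n$ be the averages of $U$ and $m$ over discs of radius $|\alpha|/\sqrt n$. Then $\E\sum_jq(Y_j)=-\sqrt n\,\alpha\,m_n(w_0)$, and
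\begin{equation*}
\overline V_n(u):=\E\sum_j\mathsf k(u,Y_j)=n\big[U_n(w)-U_n(w_0)-\re\big(m_n(w_0)(w-w_0)\big)\big].
\end{equation*}
Define $v_n$ by $\sqrt n\,\alpha\,\phi_n'(v_n)=\sum_jq(Y_j)$. This sum has variance $O(\log n)$, and $m_n(w_0)=m(w_0)+O(n^{-1/2})$. Equation (\ref{eqSaddle}) thus gives $n^{1/3}(v_n-v_0)\to0$ in probability.

Let $F_n(u):=\prod_j\mathsf e(u,Y_j)$, so that $P_n(w)$ is a constant multiple of $F_n(u)e^{-u\sum_jq(Y_j)}$. Let
\begin{equation*}
\mathcal R_n(v):=n\big[\phi_n(v_n+v/\sqrt n)-\phi_n(v_n)-\phi_n'(v_n)v/\sqrt n\big].
\end{equation*}
Use the contour of definition \ref{defReg} in equation (\ref{eqInt}), and let $\Gamma_n$ be its image in the $u$-plane. The terms linear in $u$ cancel by the choice of $v_n$. So, for a suitable $C_n$, for $\zeta$ in a fixed compact set, and with probability tending to one,
\begin{equation}\label{eqGn}
G_n(\zeta)=\int_{\Gamma_n}F_n(u)\,e^{\mathcal R_n(\alpha u-\beta\zeta)}\,du.
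\end{equation}
We will show:
\begin{enumerate}
\item[(i)] $F_n(u)\to F(u)\exp(\frac12\alpha^2\partial m(w_0)u^2)$ in law, locally uniformly.
\item[(ii)] There are $c,C>0$ such that, with probability tending to one, $\overline V_n(u)+\re\mathcal R_n(\alpha u-\beta\zeta)\le C-c|u|^2$ for all $u\in\Gamma_n$ and all such $\zeta$.
\end{enumerate}
By (ii), the integrand in equation (\ref{eqGn}) is at most $\exp(C-c|u|^2+\|V_\Xi\|_{1/2}(1+|u|)^{3/2})$ in modulus, and $\|V_\Xi\|_{1/2}$ is tight by lemma \ref{lemMom}. So the tails of the integral are negligible in probability. On compact sets, $\Gamma_n$ tends to $\R$ in the $C^1$ sense, and $\mathcal R_n(v)\to\frac12\phi''(v_0)v^2$. Part (i) and equation (\ref{eqab}) then give the result.

Consider (i). Taylor's theorem gives
\begin{equation}\label{eqMean}
\overline V_n(u)\to\tfrac12|u|^2+\tfrac12\re\big(\alpha^2\partial m(w_0)u^2\big)
\end{equation}
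locally uniformly. Restrict $u$ to a compact disc and fix a large $R$. The points with $|Y_j|<R$ converge in total variation to $\Pi\cap B(0,R)$, and their contribution to $\overline V_n$ tends to $\Psi_R(u)-\Psi_R(0)=\frac12|u|^2$. The mean of $\sum_{|Y_j|>R}\log\mathsf e(u,Y_j)$ is holomorphic and vanishes at $0$. By equation (\ref{eqMean}), it therefore tends to $\frac12\alpha^2\partial m(w_0)u^2$. Now use equation (\ref{eqTail}) and let $R\to\infty$.

Consider (ii). First take $|w-w_0|\le\eta$, and write $u=x+iy$. By Taylor's theorem and equation (\ref{eqab}), the expression equals
\begin{equation*}
(1+\e)y^2-\e x^2+O(1+|u|)+o(1)|u|^2,
\end{equation*}
where $o(1)$ is small when $\eta$ is small and $n$ is large. Tangency gives $|y|=o(1)|x|$ in the same sense. This proves the bound on this part of $\Gamma$, for a small fixed $\eta$. On the remainder of any compact part of $\Gamma$, the expression divided by $n$ tends uniformly to $\Phi(w)-\Phi(w_0)<0$, while $|u|^2=O(n)$. On the vertical ends in case (H), the expression divided by $n$ is at most $-(\im w)^2/(2t)+C(1+|w|)$. This proves (ii).
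\end{proof}

\section{The behaviour of the maxima of $H_y(x)+ax$}\label{secMax}

In this section, and in sections \ref{secLow} and \ref{secFil}, we work only with $\Pi$. We assume that $J$ is sufficiently large in terms of $\delta$, and constants depend only on $\delta$. Set $K:=J^{2\gamma}$, so that $K^{200}=J^\delta\le J$, and define
\begin{equation*}
\Lambda:=J^2,\quad W:=6KJ,\quad L_0:=\frac J{K^7},\quad d:=\frac J{K^{17}},\quad\kappa:=\frac J{K^{90}},\quad h:=\frac J{K^{100}}.
\end{equation*}
Let $\cA$ be the event that $\|V\|_{\gamma/10}\le J^\gamma$. Then $\PP[\cA^c]\le1/K$, and on $\cA$,
\begin{equation}\label{eqLip}
|\nabla V(u)|\le\max(K,|u|J^{-4})\qquad\text{for all }u\in\C.
\end{equation}

\subsection{Contact points and chords}

Assume $\cA$, and fix $|y|\le\Lambda$. The \emph{contact set} $\cC$ consists of the points which maximise $H_y(x)+ax$ over $\R$ for some real $a$. Equivalently, it is the closed set on which $H_y$ equals its least concave majorant. At $x\in\cC$ we have $a=-H_y'(x)$, and this is non-decreasing along $\cC$. The components of $\R\setminus\cC$ are called \emph{chords}. The two ends of a chord maximise $H_y(x)+ax$ for one common $a$, which we call the \emph{tilt} of the chord.

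\begin{lem}\label{lemLoc}
Assume $\cA$ and $|y|\le\Lambda$. Then:
\begin{enumerate}
\item Each chord which meets $[-\Lambda,\Lambda]$ has length at most $2KJ$.
\item Suppose that $H_y(x)+ax$ attains its maximum $M$ at $x'$, where $|x'|\le2\Lambda$. Then $H_y(x)+ax\le M-K|x-x'|$ whenever $|x-x'|\ge W$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider (1). Let $|x_0|\le2\Lambda$, and let $x'$ maximise $H_y(x)+2\e x_0x$. Equation (\ref{eqLip}) gives $2\e|x'-x_0|=|\partial_xV(x'+iy)|\le K+|x'-x_0|J^{-4}$. So $\cC$ meets $[x_0-KJ,x_0+KJ]$, which proves (1).

Consider (2). The derivative of $H_y(x)+ax$ vanishes at $x'$. By equation (\ref{eqLip}), it therefore differs from $-2\e(x-x')$ by at most $2K+\e|x-x'|$. Integration gives $H_y(x)+ax\le M+2K|x-x'|-\frac\e2(x-x')^2$, which proves (2).
\end{proof}

\subsection{Triple ties}

We say that three compact intervals \emph{tie within $\kappa_0$} if, for some real $a$, the maxima of $H_y(x)+ax$ over the three intervals differ by at most $\kappa_0$. Two disjoint intervals can always be balanced by choosing $a$. The next lemma shows that three rarely can.

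\begin{lem}\label{lemTie}
Fix $y$, and fix three compact intervals at mutual distances at least $d_0$, contained in an interval of length $W_0\ge1$. The probability that they tie within $\kappa_0$ is at most $C(\kappa_0W_0d_0^{-2}+W_0^{-1})$.
\end{lem}

\begin{proof}
Label the intervals $I_1,I_2,I_3$ from left to right. Let $x_0$ be the centre of the containing interval, and let $D:=B(x_0+i(y+10W_0),W_0)$. For $x$ in the containing interval and $Y\in D$,
\begin{equation}\label{eqConv}
\partial_x^2\,\mathsf k(x+iy,Y)=\frac{(y-\im Y)^2-(x-\re Y)^2}{|x+iy-Y|^4}\ge\frac1{200W_0^2}.
\end{equation}
Realise $\Pi\cap D$ as the first $N$ terms of a sequence of independent uniform points of $D$, where $N$ is an independent Poisson variable of mean $W_0^2$. Condition on this sequence and on $\Pi\setminus D$. Let $H^{(j)}$ be the function $H_y$ obtained when $N=j$.

Suppose that ties occur for both $j<j'$, with tilts $a$ and $a'$. Say the three maxima lie in $[M,M+\kappa_0]$ and $[M',M'+\kappa_0]$ respectively. Define $\chi(x):=H^{(j')}(x)+a'x-H^{(j)}(x)-ax$. Let $x_1$ and $x_3$ maximise $H^{(j)}(x)+ax$ on $I_1$ and $I_3$, and let $x_2$ maximise $H^{(j')}(x)+a'x$ on $I_2$. Then
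\begin{equation*}
\chi(x_1),\,\chi(x_3)\le M'-M+\kappa_0,\qquad\chi(x_2)\ge M'-M-\kappa_0.
\end{equation*}
On the other hand, equation (\ref{eqConv}) gives
\begin{equation*}
\chi(x_2)\le\max(\chi(x_1),\chi(x_3))-\frac{(j'-j)\,d_0^2}{400W_0^2}.
\end{equation*}
So at most $1+800\kappa_0W_0^2d_0^{-2}$ values of $N$ produce a tie. Each has probability at most $C/W_0$.
\end{proof}

\subsection{Clean chords}

\begin{definition}
Let $(x_1,x_2)$ be a chord which meets $[-\Lambda,\Lambda]$, with tilt $a$ and corresponding maximum $M$. It is \emph{clean} if $x_2-x_1\ge L_0$, and $H_y(x)+ax\le M-\kappa$ for all $x$ at distance at least $2d$ from $\{x_1,x_2\}$.
\end{definition}

\begin{lem}\label{lemClean}
Fix $|y|\le\Lambda$. Let $\mathcal U_y$ be the Lebesgue measure of the part of $[-\Lambda,\Lambda]$ which is not covered by clean chords. Then $\E[1_\cA\,\mathcal U_y]\le C\Lambda/K$.
\end{lem}

\begin{proof}
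We will prove this bound for:
\begin{enumerate}
\item[(i)] The measure of the part not covered by chords of length at least $L_0$.
\item[(ii)] The total length of the chords of length at least $L_0$ which meet $[-\Lambda,\Lambda]$ and are not clean.
\end{enumerate}

Consider (i). Let $N$ be the number of blocks $[jL_0,(j+1)L_0]$ which meet $\cC\cap[-\Lambda,\Lambda]$, and let $N_0:=\Lambda/(KL_0)=JK^6$. When $N<N_0$, the measure in (i) is at most $3L_0N_0=3\Lambda/K$. It is therefore enough to show that $\PP[\cA,\ N\ge N_0]\le C/K$.

On this event, keep at least $N_0/2$ of these blocks, all with indices of the same parity, and choose a point of $\cC\cap[-\Lambda,\Lambda]$ in each. Group them, from left to right, into at least $N_0/7$ disjoint triples. The spans of the triples sum to at most $3\Lambda$. The tilts of the chosen points are ordered and lie in $[-3J,3J]$. So at least $N_0/14$ triples have span at most $W_0:=100KL_0$, and tilts differing by at most $200K^{-6}$.

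Take such a triple, with contact points $x_i$ and tilts $a_i$. Since $x_i$ maximises $H_y(x)+a_ix$,
\begin{equation*}
H_y(x_i)+a_2x_i\ge H_y(x_2)+a_2x_2-|a_i-a_2|\,|x_i-x_2|.
\end{equation*}
Thus its blocks tie within $\kappa_0:=200K^{-6}W_0$. By lemma \ref{lemTie} with $d_0=L_0$, a given triple of blocks does so with probability at most $CK^{-4}$. There are at most $CK^2\Lambda/L_0=CK^3N_0$ candidate triples. The expected number which tie is thus at most $CN_0/K$, and Markov's inequality proves (i).

Consider (ii). For such a chord there is a point $x$, at distance at least $2d$ from $x_1$ and $x_2$, with $H_y(x)+ax>M-\kappa$. Lemma \ref{lemLoc} gives $|x-x_1|<W$. So there are three blocks of the form $[jd,(j+1)d]$, containing $x,x_1,x_2$, which are at mutual distances at least $d$, lie in an interval of length $3W$, and tie within $\kappa$. A block contains the left end of at most one chord of length at least $L_0$, so each triple arises from at most three chords. There are at most $C(\Lambda/d)(W/d)^2$ candidate triples, and each chord has length at most $W$. By lemma \ref{lemTie}, the expectation in (ii) is at most
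\begin{equation*}
C\Lambda\Big(\frac Wd\Big)^3\Big(\frac{\kappa W}{d^2}+\frac1W\Big)\le C\Lambda K^{54}\Big(K^{-55}+\frac1J\Big)\le\frac{C\Lambda}K.\qedhere
\end{equation*}
\end{proof}

\section{Steepest descent analysis}\label{secSD}

At the tilt of a clean chord, the bound in equation (\ref{eqUp}) has two separated peaks of equal height. We first show that the integral over each peak is nearly as large as this bound allows. The interference of the two contributions then produces the zeros.

\subsection{The contribution of one peak}\label{secLow}

Let $\mathcal Y:=J^{-4}\Z\cap[-2\Lambda,2\Lambda]$. A \emph{window} is an interval $S=[x^*-4d,x^*+4d]$ with $x^*\in\Z$ and $|x^*|\le2\Lambda$. For any $S\subset\R$, write
\begin{equation*}
g_{S,y}(\zeta):=\int_{S+iy}f(u)e^{\zeta u}\,du.
\end{equation*}

\begin{lem}\label{lemLow}
There is an event $\cB$, with $\PP[\cB^c]\le1/K$, such that the following holds on $\cA\cap\cB$. Let $S$ be a window, $y\in\mathcal Y$ and $a\in\R$. Suppose that the maximum $M$ of $H_y(x)+ax$ over $S$ is attained at a point $x'$ with $|x'-x^*|\le3d$. Then there is a $\zeta$ with $|\zeta-a-ib(y)|\le J^{-4}$ and
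\begin{equation*}
\log|g_{S,y}(\zeta)|\ge M-(1+\e)y^2-K^5.
\end{equation*}
\end{lem}

\begin{proof}
The idea is to delete the roots near the peak, which leaves a single non-degenerate saddle point. Let $R:=K^2$. For a window $S$, an integer $x_0\in S$ and $y\in\mathcal Y$, set $u_0:=x_0+iy$ and $D:=B(u_0,R)$. Let $Y_1,\ldots,Y_N$ be the points of $\Pi$ in $D$, and define
\begin{gather*}
\hat f(u):=\frac{f(u)}{\prod_j(u-Y_j)},\qquad\hat g(\zeta):=\int_{S+iy}\hat f(u)e^{\zeta u}\,du,\\
V_D(u):=\sum_j\ell(u-Y_j)-\Psi_R(u-u_0).
\end{gather*}
Let $\cB$ be the event that the following hold for every choice of $(S,x_0,y)$:
\begin{enumerate}
\item[(i)] $\frac12R^2\le N\le2R^2$, and $|\nabla V_D|\le K$ on $B(u_0,3R)$.
\item[(ii)] Each point of $B(0,6\Lambda)$ is within $J^{-4}$ of a $\zeta$ with $|g_{S,y}(\zeta)|\ge J^{-50N}|\hat g(\zeta)|$.
\end{enumerate}
There are at most $CJ^9$ choices. We will bound the probabilities that (i) and (ii) fail, and then show:
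\begin{enumerate}
\item[(iii)] Assume $\cA$, (i), and the hypotheses of the lemma, and let $x_0$ be an integer nearest to $x'$. Then $\log|\hat g(\zeta)|\ge M-(1+\e)y^2-CK^4\log K$ whenever $|\zeta-a-ib(y)|\le J^{-4}$.
\end{enumerate}
Since $x'$ is an interior maximum, $|a-2\e x'|\le K$, and so $|a+ib(y)|<6\Lambda$. Parts (i,ii,iii) thus give the result.

Consider (i). $N$ is Poisson with mean $K^4$. Next, $V_D(u_0+v)-V_D(u_0)$ equals the function $V_\Xi(v)$ of lemma \ref{lemMom}, for $\Xi=\{Y_j-u_0\}$, minus $\re(v\sum_jq(Y_j-u_0))$. That lemma with $\theta=\frac14$, and equation (\ref{eqRos}), show that $\sup_{B(u_0,3R)}|\nabla V_D|$ has $L^p$ norm at most $C_pK^{1/2}$ for every $p$. So (i) fails with probability at most $J^{-30}$ for each choice.

Consider (ii). Write $f(u)=c\,f_0(u)e^{\tau u}\prod_j(u-Y_j)$, where $c\ne0$, $\tau:=\sum_jq(Y_j)$, and $f_0$ depends only on $\Pi\setminus D$. For fixed $\xi\in\C$, define
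\begin{equation*}
p_\xi(Y_1,\ldots,Y_N):=\int_{S+iy}f_0(u)e^{\xi u}\prod_j(u-Y_j)\,du,\qquad\hat p_\xi:=\int_{S+iy}f_0(u)e^{\xi u}\,du.
\end{equation*}
Condition on $\Pi\setminus D$ and on $N$. The $Y_j$ are then independent and uniform in $D$. Also, $p_\xi$ is affine in each $Y_j$, and its coefficient of $Y_1\cdots Y_N$ is $\pm\hat p_\xi$. For any constants $c_1,c_2$, we have $\PP[|c_1Y_j+c_2|<J^{-50}|c_1|]\le J^{-100}$. Applying this to one variable at a time gives $|p_\xi|\ge J^{-50N}|\hat p_\xi|$, except with conditional probability $NJ^{-100}$. Take a union bound over the $CJ^{12}$ points $\xi\in J^{-4}\Z^2$ with $|\xi|\le7\Lambda$. Finally, $g_{S,y}(\xi-\tau)=c\,p_\xi$ and $\hat g(\xi-\tau)=c\,\hat p_\xi$, and $|\tau|\le2R^2$ when (i) holds. This gives (ii), and $\PP[\cB^c]\le1/K$.

Consider (iii). Define $E(v):=\hat f(u_0+v)e^{\zeta(u_0+v)}$, and
\begin{equation*}
c_0:=M-(1+\e)y^2-\sum_j\ell(u_0-Y_j)\ \ge\ M-(1+\e)y^2-2R^2\log R.
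\end{equation*}
For $v=v_1+iv_2$ with $|v|\le J$, the definitions of $F$ and $V$ give
\begin{align}\label{eqE}
\log|E(v)|\le c_0&+(1+\e)v_2^2+\big[H_{y+v_2}(x_0+v_1)+a(x_0+v_1)-M\big]\\
\nonumber&-\sum_j\big[\ell(u_0+v-Y_j)-\ell(u_0-Y_j)\big]+O(1).
\end{align}
Equality holds for $|v|\le R-1$, since all remaining roots are then at distance at least $1$. For $|v|\le3R$, the first bracket is $O(KR)$, and the sum is $\Psi_R(v)-\Psi_R(0)+O(KR)$. Therefore, in $|v|<R-1$,
\begin{equation*}
E(v)=\exp\big(c_0-\tfrac12v^2+\chi(v)\big),\qquad|\re\chi|\le CK^3,
\end{equation*}
with $\chi$ holomorphic. It follows that $|\chi'|\le CK$ and $|\chi''|\le C/K$ in $|v|\le R/2$. So $\chi'$ has a fixed point $v_*=O(K)$. For real $s$ with $|s|\le R/4$, we have $E(v_*+s)=E(v_*)\exp(-\frac12s^2+O(s^2/K))$. Hence
\begin{equation*}
\Big|\int_{-R/4}^{R/4}E(v_*+s)\,ds\Big|\ge|E(v_*)|\ge e^{c_0-CK^3}.
\end{equation*}

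Deform the segment $[-R/4,R/4]$ of the path $S-x_0$ to this one, joining the ends by straight lines. On the joining lines, $\log|E|\le c_0-R^2/40$. The same bound holds on the rest of $S-x_0$. Indeed, there $v_2=0$ and the first bracket in equation (\ref{eqE}) is non-positive. The sum is at least $R^2/32-CKR$ when $R/4\le|v|\le3R$. It is at least $N\log2$ when $|v|\ge3R$, since each term is then at least $\log2$. These parts of the path contribute at most $Je^{c_0-K^4/40}$, which is negligible. This proves (iii).
\end{proof}

\subsection{The filament of a clean chord}\label{secFil}

We first record a standard estimate.

\begin{lem}\label{lemJen}
Let $G$ be holomorphic in $B(\zeta_0,8r)$ with $|G|\le e^E$, where $E\ge1$. Suppose that $|G(\zeta_1)|\ge e^{-E}$ for some $\zeta_1\in B(\zeta_0,r)$. Then there is a set $Z$ of at most $CE$ points such that, for $0<\eta<\frac12$,
\begin{equation*}
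\big|\log|G|\big|\le CE\log(1/\eta),\qquad|G'/G|\le CE/(\eta r)
\end{equation*}
at all points of $B(\zeta_0,r)$ at distance at least $\eta r$ from $Z$.
\end{lem}

\begin{proof}
Let $Z$ be the set of zeros in $B(\zeta_1,4r)$. By Jensen's formula in $B(\zeta_1,7r)$, there are at most $CE$ of them, counting multiplicities. Let $\widetilde G$ be the quotient of $G$ by their Blaschke product for $B(\zeta_1,4r)$. Then $E-\log|\widetilde G|$ is non-negative and harmonic in that disc, and at most $2E$ at its centre. By Harnack's inequality, $\log|\widetilde G|=O(E)$ and $\widetilde G'/\widetilde G=O(E/r)$ in $B(\zeta_1,2r)\supset B(\zeta_0,r)$. At the points in question, each Blaschke factor has modulus in $[\eta/6,1]$ and logarithmic derivative $O(1/(\eta r))$.
\end{proof}

For a simple zero $\zeta$ of $g$, define $\sigma(\zeta):=g''(\zeta)/(2g'(\zeta))$. This quantity will tell us which chord a zero comes from.

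\begin{lem}\label{lemFil}
Assume $\cA\cap\cB$ and $|y|\le\Lambda$. Let $(x_1,x_2)$ be a clean chord of $H_y$, of length $L$ and tilt $a$. Then $g$ has a $J$-filament $\cF$ with step $2\pi/L$, whose curve passes through $a+ib(y)$, such that:
\begin{enumerate}
\item $|\cF|\ge(1-C/K)\,2hL/\pi$.
\item Each $\zeta\in\cF$ satisfies $|\im\zeta-b(y)|<b(h)$, and $\sigma(\zeta)=\frac12(x_1+x_2)+iy+O(LK^{-4})$.
\end{enumerate}
\end{lem}

Note that $2hL/\pi$ is the area of the rectangle $(x_1,x_2)\times(y-h,y+h)$, times the intensity of the initial roots.

\begin{proof}
Let $S_i$ be the window centred at an integer nearest to $x_i$, for $i=1,2$. Set $r:=K^5/d=K^{22}/J$ and $\eta:=K^{-6}$. We will show:
\begin{enumerate}
\item[(i)] For $|y'-y|\le h$ there is a unique $a(y')$ for which $H_{y'}(x)+a(y')x$ has the same maximum, $M(y')$, on $S_1$ and $S_2$. The function $a(\cdot)$ has Lipschitz constant at most $4K/L$, and $a(y)=a$. Moreover, for $x$ at distance at least $2d$ from $\{x_1,x_2\}$,
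\begin{equation}\label{eqGap}
H_{y'}(x)+a(y')x\le M(y')-\tfrac12\kappa\max(1,|x-x_1|/W).
\end{equation}
\item[(ii)] Let $y'\in\mathcal Y$ with $|y'-y|\le h$. For all $s\in[b(y')-\frac r2,b(y')+\frac r2]$ outside a set of measure $Cr/K$, the following holds with $\zeta_*:=a(y')+is$. In $B(\zeta_*,\eta r)$ we can write $g=\mathcal G\cdot(1+e^\psi)$, where $\mathcal G$ and $\psi$ are holomorphic, $\mathcal G$ has no zeros, $|\re\psi(\zeta_*)|\le K^6$, and
\begin{equation}\label{eqpsi}
\psi'=L(1+O(K^{-4})),\qquad\mathcal G'/\mathcal G=x_1+iy'+O(LK^{-4}).
\end{equation}
\item[(iii)] For each such $s$, $g$ has at least $(1-C/K)K^7/\pi$ zeros within distance $s_0:=(1+K^{-1})K^7/L$ of $\zeta_*$ which satisfy part (3) of definition \ref{defFil}, with $\omega=2\pi/L$, and the formula for $\sigma$ in (2).
\end{enumerate}

We first deduce the lemma. Let $I:=[b(y)-b(h),b(y)+b(h)]$. Cover $I$ by at most $C|I|/r$ intervals as in (ii). Then all $s\in I$, outside a set of measure $C|I|/K$, satisfy (ii) for some $y'$ and are at distance more than $s_0$ from the ends of $I$. Let $\cF$ consist of all zeros which (iii) provides for these $s$. A given zero is provided only for $s$ in an interval of length $2s_0$. Integrating over $s$ therefore gives
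\begin{equation*}
|\cF|\ge(1-C/K)\,|I|\,\frac{L}{2\pi}.
\end{equation*}
Since $|I|\ge4h$, this proves (1), and (2) is now clear. Define $\lambda$ on $I$ by $\lambda(b(y')):=a(y')$. Each point of $\cF$ is within $r$ of a point $a(y')+ib(y')$ of the resulting curve. Parts (1,2) of definition \ref{defFil} follow, since $L_0\le L\le2KJ$ and $K^{200}=J^\delta$.

Consider (i). The maximum of $H_{y'}(x)+a'x$ over $S_2$, minus that over $S_1$, increases in $a'$ at a rate of at least $L/2$. It is $2K$-Lipschitz in $y'$ by equation (\ref{eqLip}), and it vanishes at $(y,a)$. This gives the statements on $a(\cdot)$, and so $|a(y')-a|\le4K^{-92}$. Let $\Delta(x):=H_{y'}(x)+a(y')x-H_y(x)-ax$. Equation (\ref{eqLip}) then gives
\begin{equation*}
|\Delta(x)-\Delta(x_1)|\le2Kh+5K^{-92}|x-x_1|\le\tfrac12\kappa\max(1,|x-x_1|/W)
\end{equation*}
for all real $x$. For $x$ as in (i), cleanness and part (2) of lemma \ref{lemLoc} give $H_y(x)+ax\le M(y)-\kappa\max(1,|x-x_1|/W)$. Finally, $M(y')\ge M(y)+\Delta(x_1)$. Together these prove equation (\ref{eqGap}).

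Consider (ii). Let $\zeta_0:=a(y')+ib(y')$ and $S_3:=\R\setminus(S_1\cup S_2)$. Set $u_1=u_3:=x_1+iy'$ and $u_2:=x_2+iy'$, and define
\begin{equation*}
g_i(\zeta):=e^{-M(y')+(1+\e)y'^2-(\zeta-\zeta_0)u_i}\,g_{S_i,y'}(\zeta),\qquad i=1,2,3.
\end{equation*}
Moving the path in equation (\ref{eqg}) to $\R+iy'$ gives
\begin{equation}\label{eqSplit}
g(\zeta)=e^{M(y')-(1+\e)y'^2+(\zeta-\zeta_0)u_1}\big(g_1(\zeta)+g_3(\zeta)+e^{L(\zeta-\zeta_0)}g_2(\zeta)\big).
\end{equation}
Let $\zeta\in B(\zeta_0,8r)$. For $i=1,2$, equation (\ref{eqUp}) gives $|g_i(\zeta)|\le8d\,e^{40rd}\le e^{41K^5}$. Since $8rW\le\kappa/4$, equations (\ref{eqUp}, \ref{eqGap}) give $|g_3(\zeta)|\le e^{-\kappa/5}$.

By equation (\ref{eqGap}), the maximum over $S_i$ is attained within $2d$ of $x_i$, for $i=1,2$. Lemma \ref{lemLow} thus gives $|g_i|\ge e^{-K^5-1}$ at some point within $J^{-4}$ of $\zeta_0$. Apply lemma \ref{lemJen} to $g_1$ and $g_2$, with $E=41K^5$. Discard those $s$ for which $\zeta_*$ is within $2\eta r$ of one of the two exceptional sets. They have measure at most $CK^5\eta r=Cr/K$. For the other $s$, throughout $B(\zeta_*,\eta r)$,
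\begin{equation*}
\big|\log|g_i|\big|\le CK^5\log K,\qquad|g_i'/g_i|\le CJK^{-11}\le CLK^{-4},\qquad i=1,2.
\end{equation*}
In this disc $|g_3|+|g_3'|\le Je^{-\kappa/5}$, and $\kappa\ge K^{110}$. So $g_1+g_3$ obeys the same bounds as $g_1$. Take $\psi:=L(\zeta-\zeta_0)+\log(g_2/(g_1+g_3))$ in equation (\ref{eqSplit}). Since $\re\zeta_*=\re\zeta_0$, this proves (ii).

Consider (iii). Equation (\ref{eqpsi}) gives
\begin{equation}\label{eqBi}
\psi(\zeta)-\psi(\zeta')=L(\zeta-\zeta')(1+O(K^{-4}))
\end{equation}
in $B(\zeta_*,\eta r)$. Also $L\eta r\ge K^9$. Hence $\psi$ is injective, and the image of $B(\zeta_*,\frac12\eta r)$ contains $B(\psi(\zeta_*),\frac14K^9)$. The zeros of $g$ in $B(\zeta_*,\eta r)$ are the preimages of $i\pi+2\pi i\Z$, and they are simple. Since $|\re\psi(\zeta_*)|\le K^6$, at least $(1-C/K)K^7/\pi$ points of this progression lie within $K^7$ of $\psi(\zeta_*)$. Their preimages lie within $s_0$ of $\zeta_*$.

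Let $\zeta$ be one of them. For $|j|\le K$, equation (\ref{eqBi}) shows that the preimage of $\psi(\zeta)+2\pi ij$ is $\zeta+ij\omega+O(K^{-3}\omega)$. It also shows that any zero within $(k+\frac12)\omega$ of $\zeta$ is of this form with $|j|\le k$. This is part (3) of definition \ref{defFil}. Finally, differentiating $g=\mathcal G\cdot(1+e^\psi)$ at $\zeta$ gives
\begin{equation*}
\sigma(\zeta)=\frac{\mathcal G'}{\mathcal G}+\frac{\psi'}2+\frac{\psi''}{2\psi'}.
\end{equation*}
The last term is $O(1/(\eta r))=O(LK^{-9})$ by Cauchy's estimate. Equation (\ref{eqpsi}) and the bound $h\le LK^{-4}$ now give the formula in (2). This proves (iii).
\end{proof}

\begin{cor}\label{corPois}
The expected number of zeros $\zeta$ of $g$ which lie in a $J$-filament and satisfy $|\sigma(\zeta)|<J^2$ is at least $(1-J^{-\gamma})J^4$.
\end{cor}

\begin{proof}
On $\cA\cap\cB$, consider the rectangles $(x_1,x_2)\times(y-h,y+h)$, where $y\in2h\Z$, $|y|\le\Lambda$, and $(x_1,x_2)$ is a clean chord of $H_y$. Keep those which meet $B(0,\Lambda-2W)$. There are at most $C\Lambda/h$ values of $y$, and $\PP[\cA\cap\cB]\ge1-2/K$. So, by lemma \ref{lemClean}, the expected total area of these rectangles is at least $(1-C/K)\pi\Lambda^2$.

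By lemma \ref{lemFil}, each rectangle yields a filament whose cardinality is at least $(1-C/K)/\pi$ times its area, and on which $|\sigma|<\Lambda$. These filaments are disjoint. Indeed, $\im\zeta$ determines $y$, and then $\re\sigma(\zeta)\in(x_1,x_2)$ determines the chord. It remains to note that $C/K\le J^{-\gamma}$.
\end{proof}

\subsection{Proof of theorem \ref{thmMain}}

Choose $J_0$ so that corollary \ref{corPois} holds for all $J\ge J_0$. To add the contributions of different points of $A$ without counting any zero twice, we attach a point of the initial plane to each simple zero $z$ of $Q_n$. Define its \emph{source}, $s_n(z)$, by
\begin{equation*}
\phi_n'\big(s_n(z)-z\big)=-\frac{Q_n''(z)}{2n\,Q_n'(z)},
\end{equation*}
whenever this has a solution. The solution is then unique. For $w\in A$, let $N_n(w)$ be the number of aligned zeros in $O$ whose source lies in $B(w,|\alpha(w)|J(w)^2/\sqrt n)$.

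Fix $w_0\in A$. By Skorokhod's theorem, we may assume that both limits in lemma \ref{lemLim} hold almost surely. Let $\zeta$ be one of the zeros counted in corollary \ref{corPois}. By Hurwitz's theorem, $G_n$ has a zero $\zeta_n\to\zeta$, which lies in a $J$-filament for all large $n$. So $z:=w_0-v_n+\beta\zeta_n/\sqrt n$ is eventually an aligned zero in $O$. The definition of $G_n$ gives
\begin{align*}
-\frac{Q_n''(z)}{2nQ_n'(z)}&=\phi_n'(v_n)-\frac1{\beta\sqrt n}\,\frac{G_n''(\zeta_n)}{2G_n'(\zeta_n)}\\
&=\phi_n'(v_n)-\frac{\phi''(v_0)\beta^2\zeta+\sigma(\zeta)+o(1)}{\beta\sqrt n}.
\end{align*}
Inverting $\phi_n'$ and using $\alpha\beta\phi''(v_0)=-1$, we obtain
\begin{equation*}
s_n(z)=w_0+\frac{\alpha\,(\sigma(\zeta)+o(1))}{\sqrt n}.
\end{equation*}
Thus $z$ is eventually counted by $N_n(w_0)$. Fatou's lemma and corollary \ref{corPois} give
\begin{equation}\label{eqNn}
\liminf_{n\to\infty}\E\,N_n(w_0)\ge\big(1-J(w_0)^{-\gamma}\big)J(w_0)^4.
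\end{equation}

Finally, $\rho$, $|\alpha|$ and $J$ are positive and continuous on the compact set $A$, and $\pi\rho|\alpha|^2=1$. Therefore, uniformly in $s\in\C$,
\begin{equation*}
\int_A1_{\{|s-w|<|\alpha(w)|J(w)^2/\sqrt n\}}\,\frac{\mu[dw]}{J(w)^4}\le\frac{1+o(1)}n.
\end{equation*}
Summing over the sources of the aligned zeros gives
\begin{equation*}
\int_A\frac{N_n(w)}{J(w)^4}\,\mu[dw]\le\frac{1+o(1)}n\,\#\{\text{aligned zeros of }Q_n\text{ in }O\}.
\end{equation*}
Take expectations, and apply Fatou's lemma and equation (\ref{eqNn}). \qed

\section{Applications to uniform and radial roots}\label{secApp}

We begin with the example simulated in \cite{Ja}.

\begin{cor}\label{corDisc}
Let $\mu$ be uniform on the unit disc, and let $t<1$ satisfy $2t/(1-t)\ge J_0$. Then, for both (H) and (D),
\begin{equation*}
\limsup_{n\to\infty}\ \E\,\frac{\#\{\text{zeros of }Q_n\text{ which are not aligned}\}}{\deg Q_n}\le\Big(\frac{1-t}{2t}\Big)^\gamma.
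\end{equation*}
The filaments are horizontal for (H), and radial for (D).
\end{cor}

\begin{proof}
We use lemma \ref{lemRad}. For (H), the open disc is regular, has mass $1$, and $J=2t/(1-t)$ there. For (D), the annulus $\sqrt t<|w|<1$ is regular, has mass $1-t$, and $J=2t/(|w|^2-t)\ge2t/(1-t)$ there. In each case the mass equals $\lim\deg Q_n/n$. Exhaust these sets by compact sets $A$, and apply theorem \ref{thmMain} with $O=\C$.
\end{proof}

In particular, choose a zero $z$ uniformly at random, let $z'$ be a nearest other zero, and apply the complex affine map which sends $z$ to $0$ and $z'$ to $1$. By part (3) of definition \ref{defFil}, the image of the zero set converges to $\Z$, locally and in probability, as $n\to\infty$ and then $t\uparrow1$.

Under differentiation, lines are also present long before the final time, because the distortion is unbounded near the origin.

\begin{cor}
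Consider (D) with any fixed $t\in(0,1)$. Let $\mu$ be rotation invariant, let $\Theta(r_t)=t$, and suppose that $\rho$ is positive and H\"older continuous near the circle $|w|=r_t$. Then there is a $C$, depending on $\mu$ and $t$, such that for all sufficiently small $\eta>0$,
\begin{equation*}
\limsup_{n\to\infty}\frac{\E\,\#\{\text{zeros of }Q_n\text{ in }B(0,\eta)\text{ which are not aligned}\}}{\E\,\#\{\text{zeros of }Q_n\text{ in }B(0,\eta)\}}\le C\eta^\gamma.
\end{equation*}
\end{cor}

\begin{proof}
By \cite[Corollary 1.6]{Ja} (see also \cite{OR}), the zero counting measure of $Q_n$, divided by $n$, converges weakly and almost surely to the push-forward under $T$ of the restriction of $\mu$ to $\{|w|>r_t\}$. The function $r(1-t/\Theta(r))$ increases strictly from $0$ for $r\ge r_t$. So the denominator is $(1+o(1))\,n\mu[A_\eta]$, where $A_\eta:=\{|w|>r_t,\ |T(w)|<\eta\}$ is a thin annulus of positive mass. By part (2) of lemma \ref{lemRad}, for small $\eta$, every point of $A_\eta$ is regular with $J\ge c/\eta$. Exhaust $A_\eta$ by compact sets, and apply theorem \ref{thmMain} with $O=B(0,\eta)$.
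\end{proof}

\end{document}
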